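# Ergodicity breaking in two dimensions with optimal lifetime under arbitrary weak perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct spin-1/2 Hamiltonians on the $L\times L$ square lattice, with finite-range four-spin interactions, whose ergodicity breaking survives every sufficiently weak perturbation for a time $e^{cL}$. The allowed strength is independent of $L$, and the perturbation may be noncommuting and geometrically nonlocal. More generally, for each $0<\alpha\le1$, the low-temperature Gibbs state splits into at least $2^{cL^{2-\alpha}}$ sectors of asymptotically equal weight, each with lifetime at least $\exp(cL^\alpha)$. In the hard-constraint limit, no operator on fewer than $cL^{2\alpha}$ spins connects two sectors. Up to the constant $c$, no two-dimensional classical memory has better parameters, even without perturbations. The models are not translation invariant.

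---

How long can a two-dimensional system remember its initial state if its Hamiltonian is imperfect? Stephen, Hart and Nandkishore [1] found a plaquette constraint with $2^{L+2}-8$ product states that no constraint-preserving operator on fewer than $L$ spins can move. Later work extended this robust fragmentation to other loop models and lattices [2,3]. When the constraint is enforced by an energy $J$ against a perturbation of strength $h$, however, it is guaranteed only for a prethermal time, roughly $e^{cJ/h}$, which does not grow with $L$. A small density of constraint violations also melts the frozen patterns [1].

A lifetime that diverges with $L$ at fixed $h/J$ is harder to obtain. Reference [4] argues for one at zero energy density in two dimensions, and at nonzero temperature in three. Proofs exist on expander graphs [5], for three-dimensional gauge theory [6,7], and for the four-dimensional toric code and related codes [8–10]. The closest work is by Balasubramanian, Davydova, Lin and Thorngren [11], who gave a thermally and perturbatively stable classical spin model in two dimensions, following the recursive quantum memory of Ref. [12]. The existence of a stable planar memory is their result. Only excerpts of Ref. [11] were available to us, so we do not quote its exponents.

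Here we determine how good such a memory can be. We attain the optimal lifetime, number of sectors and separation between sectors simultaneously, with no loss in the exponents and no logarithmic factors. We do so for quantum, geometrically nonlocal perturbations and exact unitary dynamics. To our knowledge, these optimal scalings have not previously been reached by a perturbatively stable model.

The construction reads a fault-tolerant circuit as a static spin model, as in Ref. [13]. It hides the stored information from the perturbation as private circuits hide it from an eavesdropper [14,15]. Placing a protective hierarchy beneath a code with a large energy barrier also appears in Yuan's almost optimal memories in three or more dimensions [16]. To make the hierarchy cost only a constant factor, we adapt the towers of Hamming codes of Refs. [17,18].

*Setting and result.*— Our Hamiltonian $H_0$ is $J$ times a sum of diagonal projectors. Each acts on at most four spins within a bounded distance, and each spin enters at most two of them. Spin $i$ may carry a private reservoir of any finite dimension, with any Hamiltonian $H_i^{\rm res}$. Trivial reservoirs give an isolated system. We study

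$$H=H_0+\sum_iH_i^{\rm res}+\sum_AV_A,\qquad \|V\|_\mu=\max_i\sum_{A\ni i}e^{\mu|A|}\|V_A\| .$$

Here $V_A$ is any Hermitian operator on a nonempty set $A$ of spins and their reservoirs. The norm ignores the diameter of $A$. It therefore allows arbitrary fields, summable power-law tails, and suitably normalized all-to-all few-body couplings. Let $\rho\propto e^{-\beta H}$ be the Gibbs state, and let $\pi(x)$ be the probability it assigns to the spin configuration $x$.

**Theorem.** There are positive absolute constants $c$, $\mu_0$ and $\beta_0J$ with the following property. For each $\alpha\in(0,1]$ and all large $L$, there are a Hamiltonian $H_0$ as above and $2^K$ mutually orthogonal diagonal projectors $P_a$, called sectors, with $K\ge cL^{2-\alpha}$, such that:

(i) Every sector contains zero-energy configurations of $H_0$, and every such configuration lies in a sector. Two in different sectors differ on at least $cL^{2\alpha}$ spins.

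Moreover, let $\beta\ge\beta_0$, $\mu=2\beta J+\mu_0$ and $\beta\|V\|_\mu\le1/14$. Then for every $a$:

(ii) $\operatorname{Tr}P_a\rho=2^{-K}[1+O(L^{-2})]$.

(iii) The state $\rho_a=P_a\rho P_a/\operatorname{Tr}P_a\rho$ obeys, for all $t$,
$$\|e^{-iHt}\rho_ae^{iHt}-\rho_a\|_1\le |t|\,\|V\|_\mu\,e^{-cL^\alpha}.$$

(iv) Any single-spin-flip Markov chain with stationary law $\pi$, started from $\pi$ conditioned on sector $a$, leaves that sector within $t$ steps with probability at most $te^{-cL^\alpha}$.

The sectors do not depend on $V$. Taking $\beta=\beta_0$ allows perturbations up to a fixed fraction of $J$. Two choices of $\alpha$ compare with Ref. [1] as follows.

| | Protected sectors | $k$-body terms tolerated at $J=\infty$ | Lifetime at fixed $h/J$ |
|---|---|---|---|
| Ref. [1] | $2^{L+2}-8$ | $k<L$ | prethermal |
| $\alpha=1$ | $2^{cL}$ | $k<cL^2$ | $e^{cL}$ |
| $\alpha=2/3$ | $2^{cL^{4/3}}$ | $k<cL^{4/3}$ | $\exp(cL^{2/3})$ |

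*Model.*— A *circuit of level $j$* has registers holding symbols in $\mathbb F_2^{W_j}$. At each step, every register passes through exactly one gate, which acts on one register or on two adjacent ones. A *wire* is a register between two steps, or before the first or after the last. The *legs* of a gate are its input and output wires, at most four in all.

A gate $g$ is an arbitrary $\mathbb F_2$-subspace $R_g$ of the values of its legs. It need not be a function. A configuration assigns a symbol to every wire. The *syndrome* of $g$ is the value of its legs modulo $R_g$, and $g$ is *violated* if this is nonzero.

We set $W_0=1$. A level-0 circuit is then a spin model, with a spin on each wire and the step number as vertical coordinate. We take
$$H_0=J\times(\text{number of violated level-0 gates}).$$

We obtain this circuit by repeatedly refining a circuit of high level. To pass from level $j+1$ to level $j$, put $r=j+4$ and $\nu=2^r-1$. Let $C$ be the Hamming code of length $\nu$, applied bitwise to blocks of $\nu$ level-$j$ symbols. It has distance three and contains its dual $C^\perp$. Any two symbols of a word of $C^\perp$ can be prescribed freely.

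The quotient $C/C^\perp$ consists of $\nu-2r$ symbols. One is a *spare*. The others form the *logical value*, which is one level-$(j+1)$ symbol. To decode an arbitrary block, subtract a fixed minimum-weight representative of its coset modulo $C$ and read the logical value. Thus
$$\operatorname{Dec}(v+u)=\operatorname{Dec}v+\operatorname{Dec}u\qquad(u\in C).\tag{1}$$

Each register is replaced by two ancilla registers followed by a block. Each gate is replaced by a level-$j$ circuit, its *rectangle*, whose gates are its *children*. Ancilla wires on the boundary of a rectangle are unconstrained. Section I of the Supplemental Material (SM) proves the following.

**Lemma 1.** Every level-$(j+1)$ gate $g$ has a rectangle, of depth depending only on $j$ and with at most $N_j=2^{O((j+1)^2)}$ children, such that:

(a) The blocks on its legs extend to a configuration with no violated child if and only if they are codewords with logical values in $R_g$.

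(b) If at most one child is violated, the decoded legs lie in $R_g$.

(c) Each child $g'$ singles out at most one symbol of these blocks. If the blocks are as in (a) and that symbol is zero, the extension can be chosen to vanish on all legs of $g'$.

Decoding a spin configuration $x=x_0$ gives configurations $x_1,x_2,\dots$ of the successive levels. A spin flip changes at most one wire of each. By (a) and Eq. (1), the syndromes of the children determine that of their parent.

We use $n=\lceil\log_2(4\ln L)\rceil$ refinements. A top-level register then holds $W=W_n$ bits and occupies a ribbon $b$ spins wide, where
$$\frac bW\le\prod_{r\ge4}\frac{2^r+1}{2^r-2r-2}<\infty .\tag{2}$$
One top-level step occupies $\ell=2^{O(n^3)}$ rows. The quantities $W$, $b$ and $\ell$ all diverge with $L$, but are $L^{o(1)}$.

*Exponentially many sectors.*— At the top we use an expander code [19]. There are constants $d\ge1$ and $\delta>0$ such that, for every large even $q$, some binary $q\times q$ matrix $G$ has these properties:

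- Half its rows are zero.
- Each row and each column contains at most $d$ ones.
- Any $m\le\delta q$ columns are met exactly once by at least $m$ rows.

Hence $|Gz|\ge|z|$ for every vector $z$ of symbols with Hamming weight $|z|\le\delta q$.

A *tile* has $q$ slots, each containing an ancilla register and a data register. It uses three *plain* gates: the identity, the addition $(u,v)\mapsto(u+v,v)$ of data to ancilla, and the zero gate $\{(0,0)\}$. It also uses the test gate $\{(u,0):u\in Q\}$, where $Q\subset\mathbb F_2^W$ is a subspace chosen below. Idle registers receive identities. The tile has two phases.

1. In every slot, repeat the following round $W$ times: zero the ancilla, add the data to it, and test it.
2. Zero all ancillas. Split the ones of $G$ into $d$ matchings between rows and columns. For each matching, permute the ancillas so that ancilla $k$ reaches the slot matched to row $k$, if there is one, and add the data of that slot. Finally, apply the zero gate to every ancilla.

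A permutation lasts $\lceil2qb/\ell\rceil$ identity steps. During it, each ancilla ribbon shifts sideways by one site per row until it arrives. Ribbons moving in the same direction never overlap, and neither do stationary ones. So at most three spins share a site, and we resolve each site into a $2\times2$ cell.

For large $L$, take the largest even $q$ with $6dqb\le L^\alpha$. Since $W\ell=L^{o(1)}$, a tile fits in a square of side $6dqb$. We place $\lfloor L^{1-\alpha}\rfloor^2$ tiles on the lattice and leave unused spins free.

Call a top configuration with no violated gate a *pattern*. In each tile, the patterns correspond to the vectors $z\in Q^q$ with $Gz=0$. If $\dim Q\ge W/2$, there are $2^K$ patterns with
$$K\ge\lfloor L^{1-\alpha}\rfloor^2\,qW/4\ge cL^{2-\alpha},$$
by Eq. (2).

Define the *cost* of a syndrome recursively. At level 0 it is 1 for a nonzero syndrome and 0 otherwise. At higher levels, $\operatorname{cost}_g(s)$ is the least total cost of the children among configurations of the rectangle that decode to syndrome $s$. The cost of a top configuration is the sum over its gates. Section II of the SM proves the following.

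**Lemma 2.** There is an absolute constant $\gamma$ such that every top gate obeys
$$\sum_{s\ne0}e^{-\gamma\operatorname{cost}_g(s)}\le L^{-4}.\tag{3}$$
Moreover, $Q$ can be chosen with $\dim Q\ge W/2$ so that:

(a) Any sequence of single-wire changes joining two distinct patterns passes through a configuration of cost at least $B$, where $B=\Theta(L^\alpha)$.

(b) A zero-energy spin configuration that decodes to a nonzero pattern has Hamming weight at least $cL^{2\alpha}$.

For a pattern $a$, let $S_a$ be the set of top configurations reachable from $a$ by single-wire changes with the cost staying below $B$. Let $P_a$ project onto $\{x:x_n\in S_a\}$. These sectors are disjoint by Lemma 2(a). Part (i) of the theorem follows from Lemma 1(a), Eq. (1) and Lemma 2(b).

Adding a pattern $a'$ maps $S_a$ onto $S_{a+a'}$. Two top configurations with equal syndromes differ by a pattern, so each list of syndromes occurs at most once in $S_a$.

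*Stability at fixed perturbation strength.*— Let $\pi_n$ be the law of $x_n$ under $\pi$. The central estimate, proved in SM Secs. III and IV, says that the perturbation can neither favor one pattern nor remove the barriers between patterns.

**Lemma 3.** Under the hypotheses of the theorem, one spin flip changes $\ln\pi$ by at most $2\beta J+2$. For every top configuration $y$ and every pattern $a$,
$$\pi_n(y)\le(1-L^{-2})^{-1}\,e^{-(\gamma+1)\operatorname{cost}(y)}\,\pi_n(a).\tag{4}$$

We now finish the proof of the theorem. There are at most $L^2$ top gates. By Eq. (3), the sum of $e^{-\gamma\,\rm cost}$ over all nonzero lists of top syndromes is $O(L^{-2})$. Each list belongs to at most $2^K$ configurations, and $\min_a\pi_n(a)\le2^{-K}$. So Eq. (4) gives total weight $O(L^{-2})$ to configurations that are not patterns.

Equation (4) also shows that all patterns have equal weight up to a factor $1+O(L^{-2})$, and that $\pi_n(S_a)=\pi_n(a)[1+O(L^{-2})]$. This proves (ii).

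Let $\partial S_a$ consist of the configurations outside $S_a$ that are one wire change away from it. They all have cost at least $B$. Each list of syndromes occurs among them at most $L^22^W$ times, once for each possible change. Since $W=L^{o(1)}$,
$$\frac{\pi_n(\partial S_a)}{\pi_n(S_a)}\le2L^22^We^{-B}\le e^{-B/2}.\tag{5}$$
The chain in (iv) must visit $\partial S_a$ to escape, and its law at every step is at most $\pi/\pi_n(S_a)$. A union bound over steps proves (iv).

For (iii), we convert this bottleneck into an approximate conservation law; compare Refs. [8,20]. Let $\Omega_A$ be the set of $x$ whose membership in sector $a$ can be changed by flipping spins in $A$. This set depends only on spins outside $A$, and $[V_A,P_a]$ annihilates its complement. Each $x\in\Omega_A$ agrees outside $A$ with a configuration that decodes into $\partial S_a$. By Lemma 3,
$$\pi(\Omega_A)\le(2e^{2\beta J+2})^{|A|}\pi_n(\partial S_a)\le e^{\mu|A|}\pi_n(\partial S_a).$$
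Since $\|[V_A,P_a]\|\le\|V_A\|$, we obtain in the Hilbert–Schmidt norm
$$\|[H,P_a]\rho^{1/2}\|_2\le\sum_A\|V_A\|\sqrt{\pi(\Omega_A)}\le L^2\|V\|_\mu\sqrt{\pi_n(\partial S_a)} .$$

Put $\psi=P_a\rho^{1/2}/\sqrt{\pi_n(S_a)}$, so that $\|\psi\|_2=1$ and $\rho_a=\psi\psi^\dagger$. Because $\rho$ commutes with $H$,
$$\|e^{-iHt}\psi e^{iHt}-\psi\|_2\le|t|\,\|[H,\psi]\|_2\le|t|L^2\|V\|_\mu e^{-B/4}.$$
The trace norm in (iii) is at most twice this. The prefactor is absorbed by decreasing $c$. ∎

*Optimality.*— The corridor argument of Bravyi, Poulin and Terhal [21] gives matching upper bounds. Take any classical Hamiltonian of bounded range and strength. Cover the lattice with boxes of side at most $m$, decoupled from each other by corridors containing $O(L^2/m)$ spins.

Two configurations that satisfy all local constraints and agree on the corridors can be joined by changing one box at a time. If $k$-body operators cannot connect the sectors, taking $m=\lfloor\sqrt k\rfloor$ gives $K=O(L^2/\sqrt k)$. Part (i) attains this.

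Next consider heat-bath dynamics at fixed temperature. Suppose the sectors have weights at most $2^{1-K}$, total weight at least $1/2$, and escape probabilities at most $1/\tau$ per step, with $\tau\ge L^4$. A box with any boundary condition has relaxation time at most $e^{c_1m}$, by canonical paths [22]. Given the corridor spins, the boxes are independent. If $p_a$ is the conditional probability of sector $a$, the Poincaré inequality therefore gives
$$\sum_a\mathbb E[p_a(1-p_a)]\le e^{c_1m}L^2/\tau .$$

For $m=\lfloor(\ln\tau)/4c_1\rfloor$ the right side tends to zero, so $\mathbb E\max_ap_a\ge1/3$. Summing over corridor configurations gives $\mathbb E\max_ap_a\le2^{O(L^2/m)}2^{1-K}$. If $K\ge3$, this forces $m<L$, since otherwise no corridors are needed. Hence
$$\ln\tau=O(L),\qquad K\ln\tau=O(L^2).$$
Part (iv) attains the second bound for every $\alpha$, and the first for $\alpha=1$.

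*Conclusions.*— In two dimensions, stability against arbitrary weak perturbations costs only constant factors in the number of stored bits, the distance between sectors and the logarithm of the lifetime.

There are several limitations. Unlike the model of Ref. [1], ours is not translation invariant, and its long-lived states are thermal states restricted to a sector rather than dressed product states. The constants in the proof are far too small for experiments. The allowed perturbation strength also shrinks as the temperature goes to zero. We leave open whether a translation-invariant planar model, or one with a temperature-independent threshold, can have the same scalings.

---

# Supplemental Material

## I. Construction of the rectangles

We prove Lemma 1 using two kinds of *move* on a binary data vector $v$:

- $\mathrm{Check}(\varphi)$ requires $\varphi(v)=0$ for a linear functional $\varphi$, and leaves $v$ unchanged.
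- $\mathrm{Mask}(u)$ sends $v$ to $v+mu$, where $m$ is a free bit.

### A. Logical program

Any linear relation has the form $\{(v,Tv+u):v\in\mathcal V_0,\ u\in\mathcal V_1\}$, for a linear map $T$ and subspaces $\mathcal V_0,\mathcal V_1$. Checks impose $v\in\mathcal V_0$, and masks supply $u$.

By Gaussian elimination, $T$ is a product of quadratically many bit resets and bit additions. A reset is a mask of the bit followed by a check of it. To add bit $v_1$ to bit $v_2$, use a spare bit $s$: mask $s$, check $s+v_1$, mask $s$ and $v_2$ jointly, and check $s$. At the end of the program, mask all spare bits.

This realizes $R_g$, with arbitrary input and output spares, by moves $O_1,\dots,O_p$, where $p=O(W_{j+1}^2)$. Pad with trivial checks so that $p$ depends only on $j$. Lift these moves to the one or two blocks, choosing mask vectors in $C$ and check functionals that vanish on $C^\perp$.

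A *station* checks all Hamming parities of the blocks and then masks a basis of $C^\perp$ in each block. The rectangle performs
$$\text{station},\ O_1,O_1,\ O_2,O_2,\ \dots,\ O_p,O_p,\ \text{station}.$$

### B. Implementing a move

We use one bit from each of the two leftmost ancillas, called the flag and the probe. This is a classical version of a flag circuit [23].

An opening gate requires the two bits to start with a common free value $m$. The flag stays in place. The probe travels across the rectangle and back by swap gates. On the outward trip, it adds to itself the contribution of each data symbol to $\varphi$ (for a check), or adds its value times $u_i$ to symbol $i$ (for a mask). A closing gate requires probe and flag to agree.

Waiting data symbols and the flag receive identities, and unused ancilla bits are unconstrained. Extra identity steps give one- and two-register rectangles equal depth. The number of children is $O(\nu^2W_{j+1}^2)=2^{O((j+1)^2)}$.

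Each gate touches at most one data symbol. The implementation has two further properties.

**(F)** If one gate of a move is violated, the data changes as the move allows, plus an error on at most one symbol. The condition of a check may go unenforced.

This is immediate for a check. For a mask, suppose first that the violated gate lies on the probe's trip. The opening gate, the flag and the closing gate are then intact, so the probe has the same value before and after the violation. If the violation is elsewhere, the probe is constant along its trip anyway. In both cases, every symbol not touched by the violated gate receives the same multiple of $u$.

**(P)** Given a gate $g'$ of a move, the move can be run without violations and with all legs of $g'$ zero, provided that the data symbol entering $g'$, if any, is zero. A check must be satisfied by the data, and a mask is run with $m=0$.

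For a mask this is clear. For a check, choose $m$ so that the probe or flag bit entering $g'$ vanishes.

### C. Proof of Lemma 1

*Part (b).* Apart from the single-symbol error $\eta$ in (F), every move adds codewords to the blocks.

If both stations are intact, then $\eta\in C$, so $\eta=0$. Each logical check is enforced by at least one of its two copies, and the logical program runs correctly.

If the violation is in the first station, the last station shows that the data after the violation lies in $C$. The input is then a tuple of codewords plus $\eta$. By distance three, it decodes to the logical value entering the intact program.

If the violation is in the last station, the output is a correct tuple of codewords plus $\eta$, and again decodes correctly.

*Parts (a) and (c).* Necessity in (a) is immediate. Conversely, take codewords with logical values in $R_g$, and choose a run of the logical program between their classes modulo $C^\perp$. Either station can supply the remaining element of $C^\perp$. This proves (a). For (c) there are three cases.

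- If $g'$ is in the first station, single out the input symbol that it touches, if any. Use no masks in that station, and let the last station supply the element of $C^\perp$.
- If $g'$ is in the last station, single out the corresponding output symbol and exchange the roles of the stations.
- Otherwise, single out nothing. If $g'$ belongs to a mask, use the other copy of that mask. Let the first station add an element of $C^\perp$ that makes the symbol entering $g'$ zero, and let the last station correct the output.

In each case (P) applies. ∎

## II. Costs and the barrier between patterns

We prove Lemma 2. As in threshold proofs [24], define
$$\varepsilon_{j+1}=(N_j\varepsilon_j)^2,\qquad \ln\varepsilon_0=-1-\sum_{j\ge0}2^{-j}\ln N_j .$$
The sum converges, and
$$\varepsilon_j\le e^{-2^j},\qquad N_j\varepsilon_j=\sqrt{\varepsilon_{j+1}}<\tfrac12,\qquad\varepsilon_n\le L^{-4}.\tag{S1}$$

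### A. Counting syndromes

Fix $\gamma$ by $15e^{-\gamma}=\varepsilon_0$. Let $Z_j$ be the maximum over level-$j$ gates of $\sum_{s\ne0}e^{-\gamma\operatorname{cost}_g(s)}$. A level-0 gate has at most 15 nonzero syndromes, so $Z_0\le\varepsilon_0$.

A nonzero syndrome requires at least two violated children, and their syndromes determine it. By induction,
$$Z_{j+1}\le\sum_{k\ge2}\frac{(N_j\varepsilon_j)^k}{k!}\le\varepsilon_{j+1}.$$
This proves Eq. (3).

### B. Choice of $Q$

The syndrome of a plain gate consists of at most two vectors in $\mathbb F_2^W$, which we call its *discrepancies*. For the identity and the addition, they are the differences between the actual and the correct outputs. For the zero gate, they are its two legs.

Put $\theta=(\ln2)/4\gamma<1$. Consider finite lists of plain gates with nonzero syndromes and total cost below $\theta W$. Let $\mathcal E$ be the set of all sums of a subset of the discrepancies in such a list. This set does not depend on $Q$. There are three gate types and at most four subsets per gate, so
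$$|\mathcal E|\le e^{\gamma\theta W}\sum_{k\ge0}(12\varepsilon_n)^k\le2^{W/4+1}.$$

Starting from $Q=\{0\}$, adjoin a vector outside $Q+\mathcal E$ for as long as $|Q||\mathcal E|<2^W$. This produces a subspace with
$$\dim Q\ge W/2,\qquad Q\cap\mathcal E=\{0\}.\tag{S2}$$

### C. Barrier

Fix a tile and a top configuration $y$, and set $\omega=\theta W/(d+1)$. Call slot $i$ *heavy* if the gates on its data register, together with the phase-1 gates on its ancilla, cost at least $\omega$. Call row $k$ of $G$ heavy if the phase-2 gates on ancilla $k$ cost at least $\omega$. Each gate is counted at most twice, so at most $2\operatorname{cost}(y)/\omega$ slots and rows are heavy.

A slot that is not heavy has fewer than $W$ violated gates, so one of its $W$ rounds is intact. Let $z_i\in Q$ be the data value in the first intact round. For a heavy slot, put $z_i=0$.

Suppose that neither row $k$ nor any slot that it meets is heavy. Follow each of those data registers from its intact round to its addition gate, and follow ancilla $k$ between its two zero gates. This expresses $(Gz)_k$ as a sum of discrepancies of plain gates, with total cost below $(d+1)\omega=\theta W$. Since $(Gz)_k\in Q$, Eq. (S2) makes it zero. Therefore
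$$|Gz|\le2d\operatorname{cost}(y)/\omega .$$

A single-wire change affects at most two gates, and hence at most two entries of $z$. Take a path between distinct patterns and a tile in which they differ. There, the distance of $z$ from its initial value goes from 0 to more than $\delta q$. At some point it lies in $[\delta q/2,\delta q]$, and then $|Gz|\ge\delta q/2$. At that point
$$\operatorname{cost}(y)\ge B:=\frac{\theta\delta\,qW}{4d(d+1)}=\Theta(L^\alpha),$$
where we used Eq. (2). This proves (a).

### D. Distance

By induction on the level, a violated gate $g$ with syndrome $s$ has at least $\operatorname{cost}_g(s)$ violated level-0 descendants, each joined to $g$ by a chain of violated gates. We use this fact here and in Sec. IV.

A nonzero pattern has more than $\delta q$ data registers carrying some $z\in Q\setminus\{0\}$. In a zero-energy spin configuration that decodes to it, consider the spins of one top-level identity gate on such a register. Suppose a row other than the last has weight $w$, and set all later rows of this gate to zero. This violates at most $w$ level-0 gates and gives the identity gate the discrepancy $z$. Since $z\notin\mathcal E$, we get $w\ge\theta W$.

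Each data register has at least $2qb$ such rows. The total weight is thus at least $\delta q\cdot\theta W\cdot2qb\ge cL^{2\alpha}$, which proves (b). ∎

## III. Reduction to a classical distribution

We use a standard tree bound twice. Suppose nonnegative vertex weights on a graph satisfy $\sum_{v'\sim v}z_{v'}e^{\lambda(v')}\le\lambda(v)$ for every $v$. Then
$$\sum_{\text{connected }X\ni v}\ \prod_{v'\in X}z_{v'}\le z_ve^{\lambda(v)}.\tag{S3}$$
To see this, bound the sum by one over rooted trees, and induct on their depth using $\prod(1+u)\le\exp\sum u$.

Set $\kappa=8-\ln\varepsilon_0$ and $\mu_0=7\kappa+15$.

**Lemma 4.** If $\beta\|V\|_\mu\le1/14$, there are real functions $\phi_Y$, each depending only on the spins in $Y$, such that
$$\pi(x)\propto e^{-\beta H_0(x)+\sum_Y\phi_Y(x)},\qquad\sum_{Y\ni i}e^{\kappa|Y|}\|\phi_Y\|_\infty\le1\quad\text{for all }i.\tag{S4}$$

*Proof.* Let $\bar A$ consist of $A$ and all spins that share a gate with a spin of $A$. Then $|\bar A|\le7|A|$.

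For a family $\mathcal X$ of sets, let $H_{\mathcal X}$ be $H$ with only the terms $V_A$, $A\in\mathcal X$, switched on. Define
$$\Xi_{\mathcal X}(x)=\frac{\operatorname{Tr}_{\rm res}\langle x|e^{-\beta H_{\mathcal X}}|x\rangle}{\operatorname{Tr}_{\rm res}\langle x|e^{-\beta H_\emptyset}|x\rangle},\qquad \zeta_x(\mathcal X)=\sum_{\mathcal X'\subseteq\mathcal X}(-1)^{|\mathcal X\setminus\mathcal X'|}\,\Xi_{\mathcal X'}(x).$$
Both are real and depend only on $x$ in the support $Y(\mathcal X)=\bigcup_{A\in\mathcal X}\bar A$. Both factorize over subfamilies with disjoint supports, because the untouched spins are frozen and the remaining Hamiltonian splits over tensor factors.

Thus $e^{\beta H_0(x)}\pi(x)\propto\sum_{\mathcal X}\zeta_x(\mathcal X)$ is a hard-core polymer partition function. Its polymers are the families that are connected under overlap of the sets $\bar A$.

The weight $\zeta_x(\mathcal X)$ is the sum of the Dyson terms whose insertions $A_1,\dots,A_p$ use exactly the members of $\mathcal X$. Insert the spin basis after each insertion. At most $\prod_i2^{|A_i|}$ sequences of configurations contribute, and along each one, $H_0$ stays within $2J\sum_i|A_i|$ of $H_0(x)$. Hölder's inequality bounds the normalized reservoir trace by $\prod_i\|V_{A_i}\|$. The time integral gives $\beta^p/p!$. Hence
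$$|\zeta_x(\mathcal X)|\le\bar\zeta(\mathcal X):=\prod_{A\in\mathcal X}(e^{u_A}-1),\qquad u_A=\beta\|V_A\|(2e^{2\beta J})^{|A|}\le1 .$$

For every spin $i$,
$$\sum_{A:\,\bar A\ni i}(e^{u_A}-1)\,e^{(\kappa+2)|\bar A|}\le14\beta\|V\|_\mu\le1 .$$
Apply Eq. (S3) with $\lambda(A)=|\bar A|$ and $z_A=(e^{u_A}-1)e^{(\kappa+1)|\bar A|}$. It shows that the weights $w(\mathcal X)=\bar\zeta(\mathcal X)e^{\kappa|Y(\mathcal X)|}$ satisfy
$$\sum_{\text{polymers }\mathcal X:\ Y(\mathcal X)\ni i}w(\mathcal X)\,e^{|Y(\mathcal X)|}\le1 .$$

This is the Kotecký–Preiss condition. Under it, the cluster expansion of the logarithm converges absolutely for all weights bounded by $w$. Moreover, the clusters whose support contains $i$, evaluated with the weights $w$, have total absolute value at most 1 [25].

Let $\phi_Y$ be the sum of the clusters with support $Y$, evaluated with $\zeta_x$. Replacing $w$ by $\zeta_x$ reduces each such term by at least the factor $e^{\kappa|Y|}$, uniformly in $x$. This gives Eq. (S4). ∎

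The first assertion of Lemma 3 follows at once.

## IV. Proof of the Peierls estimate

We represent the perturbation as a sparse random set of pinned spins, and then remove defects without flipping any pinned spin.

### A. Pinned spins

Put $w_Y=e^{\phi_Y+\|\phi_Y\|_\infty}-1\ge0$. Following Edwards and Sokal [26], write $\pi$ as the marginal of
$$\pi(x,F)\propto e^{-\beta H_0(x)}\prod_{Y\in F}w_Y(x),\tag{S5}$$
where $F$ is a family of sets of spins. Given $x$, the sets $Y$ belong to $F$ independently, with probabilities at most $2\|\phi_Y\|_\infty$. A spin is *pinned* if it lies in a member of $F$. Flipping unpinned spins leaves the product in Eq. (S5) unchanged.

Assign each spin of the circuit to one gate that has it as a leg. A level-0 gate is *exposed* if a spin assigned to it is pinned. A higher gate is exposed if at least two of its children are. For any set $S$ of level-$j$ gates,
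$$\Pr[\text{all of }S\text{ exposed}\mid x]\le\varepsilon_j^{|S|}.\tag{S6}$$

For $j=0$, let $\Sigma$ be the set of at most $4|S|$ spins assigned to $S$. The event requires $\sum_{Y\in F}|Y\cap\Sigma|\ge|S|$. Markov's inequality and Eq. (S4) bound its probability by
$$e^{-\kappa|S|}\prod_{Y\cap\Sigma\ne\emptyset}\big(1+2\|\phi_Y\|_\infty e^{\kappa|Y|}\big)\le e^{(8-\kappa)|S|}=\varepsilon_0^{|S|}.$$
Distinct gates have disjoint sets of children, so a union bound over pairs of children gives the induction step.

### B. Contours

Fix $y$ and $a$, and consider $x$ with $x_n=y$. We use a multilevel graph similar to the decoding graph of Ref. [12]. Its vertices are the gates of all levels. Edges join parents to children, and join gates of the same level that share a wire.

*Mark* every gate that is violated or has a violated child. The *contour* $U$ is the union of those components of the marked set that contain a violated top gate. Let $f$ be the number of level-0 gates in $U$, and let $\sigma$ be their syndromes. By Sec. II D,
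$$f\ge\operatorname{cost}(y).$$

Every violated child of a gate in $U$ lies in $U$. By Lemma 1(b), $U$ contains at most $2^{-j}f$ violated gates of level $j$. Each marked gate above level 0 has a violated child, so $U$ contains at most $2^{1-j}f$ gates of level $j$ in all.

To count contours, give each level-$j$ vertex the weight $z=1/(20N_j)$. The neighbors of any vertex have total weight at most $6/20<1/e$, so Eq. (S3) holds with $\lambda=1$. A contour can be partitioned into connected sets, one for each violated gate of $y$. Since $ez<1$, this gives $\sum_U\prod_{v\in U}z_v\le1$. On the other hand,
$$\prod_{v\in U}z_v\ge e^{-c_2f},\qquad c_2=\sum_{j\ge0}2^{1-j}\ln(20N_j)<\infty .$$
There are therefore at most $(15e^{c_2})^f$ pairs $(U,\sigma)$ with a given $f$.

Call $F$ *good* if no top gate is exposed and no gate of $U$ has an exposed child. These conditions are decreasing events in $F$. Harris's inequality [27], with Eqs. (S1) and (S6), gives
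$$\Pr[F\text{ good}\mid x]\ge(1-L^{-2})\,4^{-f},\tag{S7}$$
because $U$ has at most $2f$ gates above level 0.

### C. Removing a contour

**Lemma 5.** If $F$ is good, there are configurations $e_n=y+a,\ e_{n-1},\dots,e_0$ of the respective levels such that:

1. $e_j$ vanishes on the legs of every exposed gate of level $j$.
2. $e_j$ has the same syndromes as $x_j$ on $U$, and zero syndromes elsewhere.
3. $\operatorname{Dec}(x_j+e_j)=x_{j+1}+e_{j+1}$ for $j<n$.

*Proof.* Properties 1 and 2 hold for $j=n$. Suppose $e_{j+1}$ is given. We first define $e_j$ on the block of each level-$(j+1)$ wire, and set it to zero on the accompanying ancilla wires.

If the wire is a leg of some gate outside $U$, choose a codeword whose logical value is that of $e_{j+1}$. If one of the wire's gates is exposed, choose the zero word, as property 1 permits. Otherwise each of its at most two gates has at most one exposed child. Add an element of $C^\perp$ so that the codeword vanishes on the at most two symbols that these children single out in Lemma 1(c).

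If all gates of the wire lie in $U$, choose the block of $e_j$ so that $x_j+e_j$ is a codeword with the logical value of $x_{j+1}+e_{j+1}$.

Property 3 now holds, by Eq. (1). It remains to fill the rectangle of each level-$(j+1)$ gate $g$.

- Suppose $g\notin U$ is exposed. All its boundary blocks in $e_j$ vanish, and we put $e_j=0$ inside.
- Suppose $g\notin U$ is not exposed. By property 2, $e_{j+1}$ satisfies $R_g$. Lemma 1(a,c) gives a filling with no violations that vanishes on the legs of the exposed child, if there is one.
- Suppose $g\in U$. Any neighbor of $g$ outside $U$ is unmarked, so $x_j$ is a codeword on the wire they share. Hence all boundary blocks of $x_j+e_j$ are codewords. By property 2, their logical values satisfy $R_g$. Using Lemma 1(a), choose $e_j$ inside so that $x_j+e_j$ has no violated child.

Property 1 holds because gates in $U$ have no exposed children. Property 2 holds because a violated gate belongs to $U$ exactly when its parent does. ∎

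The shift $e_0$ flips no pinned spin, lowers $H_0$ by $Jf$, and changes the top configuration from $y$ to $a$. By Eq. (S5),
$$\pi(x,F)=e^{-\beta Jf}\,\pi(x+e_0,F).$$

### D. Summation

Fix $(U,\sigma)$ and a good $F$. Group the configurations $x$ with this contour and with $x_n=y$ according to their full list of level-0 syndromes. Two members of a group differ by a zero-energy configuration that decodes to the zero pattern. By Eq. (1), one shift $e_0$ therefore serves the whole group.

The shift subtracts $\sigma$ from the list of syndromes, so different groups have disjoint images. The map $x\mapsto x+e_0$ is thus injective, with image in $\{x:x_n=a\}$. Summing over good $F$ and using Eq. (S7),
$$\pi\big(x_n=y,\ \text{contour }(U,\sigma)\big)\le(1-L^{-2})^{-1}\,(4e^{-\beta J})^f\,\pi_n(a).$$

If $\operatorname{cost}(y)=0$, then $U$ is empty and this is Eq. (4). Otherwise, put $\beta_0J=c_2+\gamma+2+\ln60$. For $\beta\ge\beta_0$, the sum over contours is bounded by
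$$\sum_{f\ge\operatorname{cost}(y)}\big(60e^{c_2-\beta J}\big)^f\le\sum_{f\ge\operatorname{cost}(y)}e^{-(\gamma+2)f}\le e^{-(\gamma+1)\operatorname{cost}(y)} .$$
This proves Eq. (4) and completes the proof of Lemma 3. ∎
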